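\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{restatetheorem}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Short Proofs for Colorful Words and $d$-Tverberg Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short proofs of two theorems of Frick and Jeffs: weakly $d$-Tverberg complexes are characterized by colorful words, and for each $d$ some graph fails to be weakly $d'$-Tverberg for all $d'\le d$. The original proof of the characterization rests on P\'or's universality theorem for Tverberg partitions. Ours uses only Ramsey's theorem, monotone subsequences, and hyperplane separation, and it yields P\'or's theorem as a corollary. The statement about graphs follows from one application of the pigeonhole principle.
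\end{abstract}

\section{Introduction}

By Tverberg's theorem~\cite{tverberg}, every large enough point set in $\R^d$ has $r$ disjoint subsets whose convex hulls have a point in common. One may ask which other intersection patterns are unavoidable in this way. Let $\Delta$ be a simplicial complex on $[n]=\{1,\dots,n\}$, and let $d\ge1$. Then $\Delta$ is \emph{weakly $d$-Tverberg} if each sufficiently large finite set $P\subseteq\R^d$ in general position has disjoint subsets $P_1,\dots,P_n$ such that, for all nonempty $\sigma\subseteq[n]$,
\[
\sigma\in\Delta \quad\Longleftrightarrow\quad \bigcap_{c\in\sigma}\conv(P_c)\ne\emptyset .
\]
We say that such sets \emph{induce} $\Delta$. If they can always be chosen to cover $P$, then $\Delta$ is \emph{$d$-Tverberg}, a notion due to De Loera, Hogan, Oliveros, and Yang~\cite{dhoy}. Frick and Jeffs settled a question of these authors as follows.

\begin{theorem}[\cite{fj}]\label{thm:graphs}
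For each $d\ge1$ some graph is not weakly $d'$-Tverberg, and hence not $d'$-Tverberg, for any $d'\le d$.
\end{theorem}

They obtained this from a description of all weakly $d$-Tverberg complexes by words, which extends an approach of Oliveros and Torres~\cite{ot} for graphs. In what follows, a \emph{subword} is a subsequence of a word, while a \emph{factor} is a possibly empty run of consecutive letters.

\begin{definition}
Let $\sigma$ be an alphabet with $r\ge1$ letters. A word of length $(d+1)(r-1)+1$ is \emph{$d$-colorful on $\sigma$} if for each $t=0,\dots,d$ its positions $t(r-1)+1,\dots,(t+1)(r-1)+1$ carry a permutation of $\sigma$. These $d+1$ factors are its \emph{blocks}.
\end{definition}

\begin{definition}
A word $W$ on $[n]$ \emph{$d$-colorfully represents} $\Delta$ if the nonempty faces of $\Delta$ are exactly the sets $\sigma$ on which $W$ has a $d$-colorful subword. If there is such a word, $\Delta$ is \emph{$d$-colorfully representable}.
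\end{definition}

\begin{theorem}[\cite{fj}]\label{thm:main}
The weakly $d$-Tverberg complexes are exactly the $d$-colorfully representable complexes.
\end{theorem}

The proof in~\cite{fj} imports its geometry. Bukh, Loh, and Nivasch~\cite{bln} showed that there are arbitrarily long sequences whose minimal Tverberg partitions are the colorful ones, and P\'or~\cite{por} showed that every sufficiently long sequence in strong general position has a long subsequence of this kind. Frick and Jeffs add a reduction from general to strong general position. Most of the difficulty lies in P\'or's theorem, for which we know of no earlier proof besides the original. That proof builds rapidly growing coordinates by induction on the dimension, applies Ramsey's theorem again to compare their growth rates, and then finds the dominant monomials of the determinants in Cramer's rule~\cite[Sections 2--9]{por}.

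We prove Theorem~\ref{thm:main} without quoting any of these results. We keep P\'or's idea of rapidly growing coordinates, but obtain all of them at once, by applying Ramsey's theorem to cross-ratios (Proposition~\ref{prop:stretch}). We then ask when convex hulls \emph{fail} to meet. A word has no $d$-colorful subword exactly when it can be cut into $d+1$ factors that each omit a letter (Lemma~\ref{lem:word}). Such a cut gives affine functions separating the hulls, and separating functions give back a cut (Lemma~\ref{lem:geometry}). No intersection point is ever computed, so we need neither the comparison of growth rates, nor the determinant expansions, nor strong general position.

\begin{example}
Let $d=2$. The word $3213231$ is colorful, with blocks $321$, $132$, $231$, and represents a filled triangle. The word $2323\,1313\,1212$ has a colorful subword on each pair of letters, but consists of three factors that each omit a letter. It represents the boundary of a triangle.
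\end{example}

The proof of Theorem~\ref{thm:graphs} is in Section~\ref{sec:graphs} and can be read on its own.

\section{Background}

A set or sequence of more than $d$ points in $\R^d$ is in \emph{general position} if any $d+1$ of them are affinely independent. Distinct points on the \emph{moment curve} $x\mapsto(x,x^2,\dots,x^d)$ are an example. We write $W|_\sigma$ for the word left after erasing from $W$ the letters outside $\sigma$.

We use three classical facts.
\begin{itemize}
\item \emph{Ramsey's theorem}~\cite{ramsey}. Given $k$, $h$, and a finite set of colors, every coloring of the $k$-subsets of a sufficiently large set admits an $h$-subset whose $k$-subsets all have the same color.
\item \emph{Monotone subsequences}~\cite{es}. Any sequence of $k^2+1$ distinct real numbers has a monotone subsequence of length $k+1$.
\item \emph{Separation}. A compact convex set and a closed convex set disjoint from it are strictly separated by a hyperplane. In particular, if the second set is a linear subspace, then some linear function vanishes on it and is positive on the first.
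\end{itemize}

\begin{definition}
Let $q>1$. A sequence $p_1,\dots,p_m$ in $\R^d$ is \emph{$q$-stretched} if the space of affine functions on $\R^d$ has a basis $\varphi_0,\dots,\varphi_d$, with every $\varphi_t(p_i)$ positive, such that
\begin{equation}\label{eq:stretch}
\frac{\varphi_t(p_j)}{\varphi_s(p_j)}>q\,\frac{\varphi_t(p_i)}{\varphi_s(p_i)}
\qquad\text{whenever $s<t$ and $i<j$.}
\end{equation}
\end{definition}

It suffices to check~\eqref{eq:stretch} for $s=t-1$. The condition survives passing to a subsequence and multiplying each $\varphi_t$ by a positive constant. The points of the moment curve with parameters $(2q)^i$ form a $q$-stretched sequence: take $\varphi_0=1$ and let $\varphi_t$ be the $t$-th coordinate.

\subsection{Long general position sequences have long stretched subsequences.}

Proposition~\ref{prop:stretch} below is a form of P\'or's theorem on pseudo-geometric sequences~\cite[Theorem~1.3]{por}. The case $d=1$ goes back to Rosenthal~\cite{rosenthal}; see also Bukh and Matou\v{s}ek~\cite{bm}, who use cross-ratios in that setting. Colorings by ratios of determinants, and functions vanishing at the first and last few points, both appear in P\'or's inductive proof. The following inequality makes the induction unnecessary.

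\begin{lemma}\label{lem:plane}
Let $q\ge2$ be an integer. In any sequence $u_1,u_2,\dots$ of more than $(2q+1)^2$ pairwise linearly independent vectors in $\R^2$ there are indices $i<j<k<l$ with
\[
|\det(u_i,u_k)\det(u_j,u_l)|>q\,|\det(u_i,u_j)\det(u_k,u_l)|.
\]
\end{lemma}

\begin{proof}
The claim is unaffected by rotating the plane, rescaling individual vectors, or reversing the sequence. So assume that $u_i=(1,x_i)$ with distinct $x_i$, whence $\det(u_i,u_j)=x_j-x_i$. Pass to a monotone subsequence of $2q+2$ of the $x_i$. The shortest of its $2q+1$ gaps has at least $q$ gaps on one side, say after it. Let $i<j$ index the ends of this shortest gap, and let $k<l$ index the ends of the last gap. Then $j<k$, and we have $|x_k-x_i|\ge q|x_j-x_i|$ and $|x_l-x_j|>|x_l-x_k|$. Multiply these two inequalities.
\end{proof}

\begin{proposition}\label{prop:stretch}
Given integers $d,m\ge1$ and $q\ge2$, every sufficiently long sequence in general position in $\R^d$ has a $q$-stretched subsequence of length $m$.
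\end{proposition}

\begin{proof}
Identify each point $p$ with the vector $(1,p)\in\R^{d+1}$, so that any $d+1$ terms of the sequence are linearly independent. Consider a subsequence $T$ of length $d+3$ and an index $t\in[d]$. Let $w,x,y,z$ be the terms of $T$ in positions $t,\dots,t+3$, and let $S$ list the other $d-1$ terms. Call $T$ \emph{$t$-good} if
\begin{equation}\label{eq:good}
|\det(S,w,y)\det(S,x,z)|>q\,|\det(S,w,x)\det(S,y,z)|.
\end{equation}
Color $T$ by the set of $t$ for which it is $t$-good. Ramsey's theorem gives a subsequence $H$, as long as we like, in which all $T$ have the same color.

This color is all of $[d]$. Indeed, given $t$, let $S$ consist of the first $t-1$ and the last $d-t$ terms of $H$. The other terms project to pairwise independent vectors in the plane $\R^{d+1}/\operatorname{span}(S)$, on which $\det(S,\cdot,\cdot)$ is a nonzero multiple of the determinant. So Lemma~\ref{lem:plane} supplies a $t$-good $T$ in $H$.

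Write $H=(a_1,\dots,a_d,\,M,\,b_1,\dots,b_d)$, where the middle part $M$ has at least $2^{d+1}m$ terms, and define affine functions
\[
\varphi_t(x)=\det(a_1,\dots,a_t,\,x,\,b_{t+1},\dots,b_d),\qquad t=0,\dots,d.
\]
They form a basis, because $\varphi_t$ vanishes at the first $t$ terms of $H$ and not at the next one. None of them vanishes at a point of $M$. Keep $m$ points of $M$ at which $(\varphi_0,\dots,\varphi_d)$ has the same sign pattern, and change the signs of the functions to make them positive there. If $x$ precedes $y$ among these points, then $(a_1,\dots,a_t,x,y,b_t,\dots,b_d)$ is $t$-good for each $t\in[d]$. Here $w=a_t$ and $z=b_t$, so~\eqref{eq:good} reads
\[
\varphi_t(y)\,\varphi_{t-1}(x)>q\,\varphi_t(x)\,\varphi_{t-1}(y).
\]
This is~\eqref{eq:stretch} for $s=t-1$.
\end{proof}

\section{Characterizing Weakly $d$-Tverberg Complexes by Separation}

Let $\sigma$ be a nonempty alphabet. Say that a word $W$ on $\sigma$ \emph{splits} if it is a concatenation $W_0W_1\cdots W_d$ of $d+1$ factors, each of which omits some letter of $\sigma$.

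\begin{lemma}\label{lem:word}
A word $W$ on $\sigma$ splits if and only if it has no $d$-colorful subword on $\sigma$.
\end{lemma}

\begin{proof}
If $|\sigma|=1$, both conditions say that $W$ is empty, so let $|\sigma|\ge2$. Suppose that $W$ splits. Each block of a colorful subword uses every letter, so it ends in a later factor than it starts in. The next block starts where this one ends. Thus $d+1$ blocks would require $d+2$ factors.

Suppose that $W$ does not split. For $t=0,\dots,d$ in turn, remove the longest prefix $W_t$ that omits a letter. Something remains at the end. By maximality, each $W_t$ omits exactly one letter, namely the one that comes directly after it. Keep the first occurrence of each letter within each $W_t$, together with the letter directly after $W_d$. The result is $d$-colorful.
\end{proof}

A word $W$ of length $m$ \emph{labels} a sequence $p_1,\dots,p_m$ by giving $p_i$ its $i$-th letter. We write $P_c$ for the set of points with label $c$.

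\begin{lemma}\label{lem:geometry}
Let $|\sigma|=r\ge1$ and $K\ge r(d+1)$, and let a word $W$ on $\sigma$ label a $K^2$-stretched sequence $p_1,\dots,p_m$ in $\R^d$. Then $W$ splits if and only if $\bigcap_{c\in\sigma}\conv(P_c)=\emptyset$.
\end{lemma}

\begin{proof}
If some $P_c$ is empty then both conditions hold, so assume that none is. Let $\varphi_0,\dots,\varphi_d$ be a basis as in~\eqref{eq:stretch}, with $q=K^2$.

First suppose that $W=W_0\cdots W_d$, where $W_t$ omits the letter $c_t$. By~\eqref{eq:stretch} we can rescale $\varphi_1,\dots,\varphi_d$ in turn so that $\varphi_t/\varphi_{t-1}$ is less than $1/K$ at the points of $W_0\cdots W_{t-1}$ and greater than $K$ at the points of $W_t\cdots W_d$. At a point of $W_s$ we then have $\varphi_s>K\varphi_t$ for every $t\ne s$. Hence the affine inequality
\[
\varphi_t<\frac{\varphi_0+\dots+\varphi_d}{d+1}
\]
holds at every point of the sequence outside $W_t$, and therefore on $\conv(P_{c_t})$. At a common point of the hulls, all $d+1$ functions would be smaller than their average, which is impossible.

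Conversely, suppose that the hulls have no common point. Then $\prod_c\conv(P_c)$ misses the diagonal of $(\R^d)^r$. Separation gives linear functions $g_c$ on $\R^d$ with $\sum_c g_c=0$ and $\varepsilon=\sum_c\min_{P_c}g_c>0$. The affine functions $f_c=g_c-\min_{P_c}g_c+\varepsilon/r$ sum to zero, and $f_c$ is positive on $P_c$.

Expand $f_c=\sum_t\beta_{c,t}\varphi_t$, so that $\sum_c\beta_{c,t}=0$ for every $t$. Choose a letter $c_t$ minimizing $\beta_{c,t}$, and put $\mu_t=-\beta_{c_t,t}\ge0$ and $\psi_t=\mu_t\varphi_t$. For fixed $t$ the numbers $\beta_{c,t}+\mu_t$ are nonnegative, sum to $r\mu_t$, and vanish for $c=c_t$. So for $p_i\in P_c$, the inequality $f_c(p_i)>0$ gives
\[
\sum_t\psi_t(p_i)\;<\;\sum_t(\beta_{c,t}+\mu_t)\,\varphi_t(p_i)\;\le\; r\sum_{t:\,c_t\ne c}\psi_t(p_i).
\]
The last sum is positive and has at most $d+1$ terms. Let $t(i)$ index a largest one. Then $\mu_{t(i)}>0$, the label of $p_i$ is not $c_{t(i)}$, and
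\[
K\psi_{t(i)}(p_i)>\psi_s(p_i)\qquad\text{for all } s.
\]
If $i<j$ and $t(i)>t(j)$, then the ratio $\psi_{t(i)}/\psi_{t(j)}$ is greater than $1/K$ at $p_i$ and less than $K$ at $p_j$, contrary to~\eqref{eq:stretch}. Thus $t(1)\le\dots\le t(m)$. The positions $i$ with $t(i)=t$ therefore form a factor $W_t$ that omits $c_t$, and $W=W_0\cdots W_d$ splits.
\end{proof}

\begin{restatetheorem}{\ref{thm:main}}
The weakly $d$-Tverberg complexes are exactly the $d$-colorfully representable complexes.
\end{restatetheorem}

\begin{proof}
Let $\Delta$ be a complex on $[n]$ and put $q=n^2(d+1)^2$. Suppose that a word $W$ on $[n]$ labels a $q$-stretched sequence. Applying Lemmas~\ref{lem:word} and~\ref{lem:geometry} to $W|_\sigma$ for each nonempty $\sigma\subseteq[n]$, we find that
\begin{equation}\label{eq:dictionary}
P_1,\dots,P_n\text{ induce }\Delta\quad\Longleftrightarrow\quad W\text{ $d$-colorfully represents }\Delta.
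\end{equation}

If $\Delta$ is weakly $d$-Tverberg, it is induced by disjoint subsets of a long $q$-stretched sequence on the moment curve. Discard the unused points. By~\eqref{eq:dictionary}, the labels of the others spell a word that represents $\Delta$.

If $\Delta$ is represented by a word $W$ of length $m$, order any sufficiently large general position set arbitrarily. Proposition~\ref{prop:stretch} gives a $q$-stretched subsequence of length $m$. Label it by $W$. By~\eqref{eq:dictionary}, the resulting sets induce $\Delta$.
\end{proof}

\section{An Incidence Graph That Is Not Weakly $d$-Tverberg}\label{sec:graphs}

Fix $d\ge1$ and choose $n\ge3$ with $2^n>(dn^2)^{d+1}$. Let $G_d$ be the bipartite graph with parts $A$ and $B$, where $|A|=n$ and every subset of $A$ is the neighborhood of exactly one vertex of $B$. Theorem~\ref{thm:graphs} is contained in the next statement.

\begin{theorem}\label{thm:Gd}
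If $1\le k\le d$, then $G_d$ is not weakly $k$-Tverberg.
\end{theorem}

The plan of cutting a word into few chunks along $A$, and then finding two letters of $B$ with the same pattern, is that of Frick and Jeffs~\cite[Section~4]{fj}. They take many copies of each vertex of $B$ and analyze minimal insertion patterns in a series of five claims. We record only the first $k+1$ chunks in which a letter occurs, which removes the need for both the copies and the insertion patterns.

\begin{proof}
Suppose that $G_d$ is induced by disjoint finite sets on the moment curve in $\R^k$, and let $W$ list the labels along the curve. A \emph{switch} of two letters $x,y$ is a pair of neighboring positions in $W|_{\{x,y\}}$ with different letters. Affine functions restrict to the curve as the polynomials of degree at most $k$, and such a polynomial can be positive on $P_x$ and negative on $P_y$ exactly when there are at most $k$ switches. This gives the classical criterion (see~\cite{breen})
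\begin{equation}\label{eq:switch}
x\text{ and }y\text{ are adjacent}\quad\Longleftrightarrow\quad x\text{ and }y\text{ have at least $k+1$ switches.}
\end{equation}

\noindent\textbf{Chunks.}
Wherever two neighboring letters of $W|_A$ differ, cut $W$ just before the second. This divides $W$ into $L$ factors, called \emph{chunks}. Exactly one letter of $A$ occurs in each chunk, possibly several times; call it the \emph{owner}. Distinct cuts come from distinct switches of pairs in $A$, and $A$ is an independent set. So $L\le k\binom n2+1$ by~\eqref{eq:switch}, and hence $2L+1\le dn^2$.
\medskip

\noindent\textbf{Records.}
The \emph{record} of $b\in B$ lists the first $k+1$ chunks in which $b$ occurs, or all of them if there are fewer, and notes for each whether its owner is adjacent to $b$. There are at most $(2L+1)^{k+1}<2^n$ possible records, so two distinct letters $b,b'\in B$ have the same one.

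If this record lists $k+1$ chunks, then each of them contains both $b$ and $b'$, and so contains a switch of these letters. By~\eqref{eq:switch} they are adjacent, although $B$ is an independent set.

Otherwise $b$ and $b'$ occur in exactly the same chunks. Let $a\in A$. If $a$ owns one of these chunks, the record shows that $a$ is adjacent to both of $b,b'$ or to neither. If not, then $a$ occurs in none of these chunks, so it has equally many switches with $b$ and with $b'$, and~\eqref{eq:switch} gives the same conclusion. Thus $b$ and $b'$ have the same neighborhood, again a contradiction.
\end{proof}

\section{Concluding Remarks and Questions}

Our argument also proves the universality theorem~\cite[Theorem~1.7]{por}, in the form for general position stated in~\cite{fj}. A \emph{minimal Tverberg partition} in a sequence is a family of disjoint subsets whose hulls have a common point, but no longer do once any one point is removed. A family of disjoint nonempty subsets is \emph{colorful} if its labels spell a $d$-colorful word.

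\begin{corollary}
Given $d$ and $m$, each sufficiently long general position sequence in $\R^d$ has a subsequence of length $m$ in which the minimal Tverberg partitions, with any number of parts, coincide with the colorful families.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:stretch} with $q=m^2(d+1)^2$. By Lemmas~\ref{lem:word} and~\ref{lem:geometry}, the hulls of $r\le m$ parts meet exactly when their word has a $d$-colorful subword on all $r$ letters. All such subwords have the same length, so the minimal families with this property are the colorful ones.
\end{proof}

In Section~\ref{sec:graphs} one can take $n=O(d\log d)$, so $G_d$ has $2^{O(d\log d)}$ vertices. Oliveros and Torres~\cite{ot} showed that a bipartite graph with at most $d$ vertices in one part is $d$-Tverberg, so the size of $A$ is optimal up to a logarithmic factor. Two quantitative questions are left open by our proofs.

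\begin{enumerate}
\item Are there graphs with polynomially many vertices in $d$ that are not weakly $d$-Tverberg?
\item Proposition~\ref{prop:stretch} uses Ramsey's theorem for $(d+3)$-sets and so gives tower-type bounds. How many points in general position are really needed to induce a complex that is represented by a word of length $m$?
\end{enumerate}

\end{document}
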